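\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,enumitem}
\usepackage[margin=1.10in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autfl}{\operatorname{Aut}_{\mathrm{fl}}}
\newcommand{\Autvfl}{\operatorname{Aut}_{\omega,\mathrm{fl}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
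\title[A short proof of the Rosay--Rudin property]{A Short Proof of the Rosay--Rudin Property for Affine Semisimple Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dvorsky recently proved that $G/H$ is a Rosay--Rudin space when $G$ is a connected complex semisimple group and $H$ is a proper closed connected reductive subgroup. He also showed that six volume-preserving flow maps carry any sufficiently sparse sequence to a fixed one. We give a short proof of both results, with no division into cases. It uses interpolation in one complex variable, the description of $\SL_2$-modules by binary forms, and a connectedness argument. The proof lowers the number of flows from six to two and gives explicit polynomial thresholds. It applies to every proper reductive $H$, including the nontrivial finite stabilizers left open in Dvorsky's paper.
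\end{abstract}
\maketitle

\section{Introduction}

If two sequences of distinct points tend to infinity fast enough in an affine homogeneous space of a semisimple group, then a holomorphic automorphism carries the first to the second, term by term. Dvorsky proved this for connected stabilizers and deduced that discrete sets in these spaces behave as they do in $\C^n$ \cite{Dvorsky}. We give a simpler proof. Each point of such a sequence can be slid along a curve, independently of all the others. It is therefore enough to find an automorphism that makes the $m$th curve of one sequence meet the $m$th curve of the other, for every $m$, and the meeting points may be placed as far out as we like.

The subject begins with Rosay and Rudin, who called a discrete subset of $\C^n$ tame when it is the image of $\N\times\{0\}^{n-1}$ under an automorphism \cite{RosayRudin}. On a general manifold there is a weak version of this notion, due to Winkelmann \cite{WinkelmannStein}, and a strong version, due to Andrist and Ugolini \cite{AndristUgolini}.

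We work over $\C$, with $\N=\{1,2,\ldots\}$. The group of biholomorphic self-maps of $X$ is $\Aut(X)$. A \emph{proper exhaustion} is a continuous function $X\to[0,\infty)$ with compact sublevel sets.

\begin{definition}
Fix a subgroup $\Gamma$ of $\Aut(X)$. An infinite closed discrete set $D\subset X$ is \emph{weakly $\Gamma$-tame} if, given a proper exhaustion $\rho$ and numbers $b(x)\ge0$ for $x\in D$, some $\Phi\in\Gamma$ satisfies $\rho(\Phi(x))\ge b(x)$ throughout $D$. We call $D$ \emph{strongly $\Gamma$-tame} if each injective self-map of $D$ is the restriction of a member of $\Gamma$. If no group is named, $\Gamma=\Aut(X)$ is meant.
\end{definition}

\subsection{The RR theorem}
Following Winkelmann \cite[Definition~2.1]{WinkelmannRR}, we call $X$ a \emph{Rosay--Rudin space}, or RR-space, if it has a family $\cT$ of infinite closed discrete subsets such that:
\begin{enumerate}[label=\textup{(RR\arabic*)},leftmargin=3.8em]
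\item each injection from one member of $\cT$ to another is the restriction of an automorphism;
\item there are a proper exhaustion $\rho$ and a \emph{threshold sequence} $0<r_n\uparrow\infty$ such that $\cT$ contains each infinite set $D$ with $\#\{x\in D:\rho(x)\le r_n\}\le n$ for all $n$;
\item automorphisms carry members of $\cT$ to members of $\cT$;
\item some nonzero complete holomorphic vector field on $X$ has a nonconstant holomorphic first integral.
\end{enumerate}

\begin{maintheorem}\label{thm:RR}
Suppose that $X=G/H$ has positive dimension, where $G$ is a connected complex semisimple algebraic group and $H$ is a closed reductive subgroup, not necessarily connected. Then $X$ is an RR-space. The members of $\cT$ are exactly the weakly tame sets, and also exactly the strongly tame sets.
\end{maintheorem}

Winkelmann had treated the groups themselves and the quadric $\SL_2/\C^*$ \cite{WinkelmannGroups,WinkelmannRR}. Andrist and Ugolini showed that all these spaces contain strongly tame sets \cite{AndristUgoliniHom}. For connected $H$, Theorem~\ref{thm:RR} is the first main theorem of \cite{Dvorsky}. That paper also allows disconnected $H$ whose image in $\Aut(X)$ has positive dimension, and leaves open the case of a nontrivial finite image. These results are instances of Winkelmann's conjecture on smooth flexible affine varieties \cite[Section~2.6]{WinkelmannRR}.

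\subsection{Normalization by two flows}
By a \emph{flow map} we mean the time-one map of a holomorphic action of $(\C,+)$, that is, of a complete autonomous holomorphic vector field. Flow maps generate a group $\Autfl(X)$. Given a holomorphic form $\omega$ of top degree, we write $\Aut(X,\omega)$ for its stabilizer in $\Aut(X)$, and $\Autvfl(X)$ for the group generated by the flows that preserve $\omega$.

\begin{maintheorem}\label{thm:main}
Let $X$ be as in Theorem~\ref{thm:RR}. One can find a proper exhaustion $\rho>0$, an integer $d\ge1$, and a closed discrete set $D_0$ of distinct points $p_1,p_2,\ldots$ such that the following hold, with $R_m=(m-1)^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_1,x_2,\ldots\in X$ are distinct and $\rho(x_m)>R_m$ for all $m$, then two flow maps $\Phi_1,\Phi_2$ satisfy $\Phi_2\Phi_1(x_m)=p_m$ for all $m$.
\item If $\sigma:\N\to\N$ is injective, then two flow maps $\Phi_1,\Phi_2$ satisfy $\Phi_2\Phi_1(p_m)=p_{\sigma(m)}$ for all $m$.
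\item Let $\Gamma$ be a subgroup of $\Aut(X)$ containing $\Autfl(X)$. The weakly $\Gamma$-tame sets, the strongly $\Gamma$-tame sets, and the images of $D_0$ under $\Gamma$ form one and the same family. Any enumeration of a set in this family is carried to $(p_m)$ by a member of $\Gamma$, and any injection between two such sets extends to a member of $\Gamma$.
\item If $H$ is connected, $X$ has a $G$-invariant algebraic volume form $\omega$. Whenever such a form exists, the flows in \textup{(a)} and \textup{(b)} can be taken to preserve it, and in \textup{(c)} it suffices that $\Gamma$ contain $\Autvfl(X)$.
\end{enumerate}
\end{maintheorem}

The second main theorem of \cite{Dvorsky} is this statement for connected $H$, with unspecified thresholds $R_m$ and with up to six flow maps in (a). The bound is reduced there to four for certain spherical quotients.

\subsection{Sliding, matching, and conjugating}
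A model for the argument is the quadric of polynomials $at^2+2bt+c$ with $ac-b^2=1$. For each $t\in\C$, evaluation at $t$ is invariant under a unipotent subgroup of $\SL_2$. Lemma~\ref{lem:poly} realizes every $X$ in this way, as a set of polynomials of degree at most $d$. The proof then has three steps.

First, if $\sum\|x_m\|^{-2/d}<\infty$, the values of the polynomials $x_m$ at a random $t$ are distinct and tend to infinity. One shear then slides the points independently along unipotent orbits (Proposition~\ref{prop:slide}). This use of shears goes back to \cite{RosayRudin}; see also \cite[Section~4]{WinkelmannRR}. Random projections under a summability condition come from Winkelmann's work on $\C^n$ \cite{WinkelmannGrowth}, and a version with Haar measure appears in \cite[Section~3]{Dvorsky}.

Second, given unbounded sets $L_m$ and $L'_m$, one automorphism makes $L_m$ meet $L'_m$ for every $m$ (Proposition~\ref{prop:match}). The induction used here is that of Andrist and Ugolini \cite[proof of Proposition~2.4]{AndristUgolini}. They obtain its inductive step from the density property and Anders\'en--Lempert theory. We need neither: explicit polynomial shears and the familiar argument that open orbits fill a connected set give the step directly.

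Third, a conjugate of a flow map is a flow map. Once all sparse sequences are known to be equivalent, two conjugates of a single unipotent element of $G$ do all the interpolation (Proposition~\ref{prop:two}). Thus no flows have to be counted in the first two steps.

The proof in \cite{Dvorsky} instead factors each point through two solvable subgroups. It finds them by a calculation with highest weights and the Weyl group, which requires rank at least two and a stabilizer of positive dimension, and it handles groups and rank-one quotients separately. That method does give more explicit vector fields than ours, since our conjugating automorphism is a limit.

\subsection{A consequence}
The bound in \cite{Dvorsky} excludes the automorphism that first makes a tame set sparse. Conjugation absorbs this automorphism too.

\begin{corollary}\label{cor:two}
For $X$ as in Theorem~\ref{thm:RR}, each injection between tame subsets of $X$ extends to a composition of two flow maps.
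\end{corollary}

Section~\ref{sec:shears} sets up the shears. Sections~\ref{sec:slide} and~\ref{sec:match} contain the first two steps, and Section~\ref{sec:tame} completes the proofs.

\section{Shears from invariant linear forms}\label{sec:shears}

We place $X$ in a linear representation and find enough linear forms that are invariant under unipotent subgroups. The Lie algebras of $G$ and $H$ are $\g$ and $\h$.

\subsection{The embedding and the volume form}\label{subsec:setup}
As $H$ is reductive, $G/H$ is affine \cite{Arzhantsev}, and an affine $G$-variety has a closed equivariant embedding in a finite-dimensional rational $G$-module \cite[Proposition~1.12]{Borel}. So we regard $X$ as a closed orbit in such a module $V$, and put
\[
 d=\dim V-1.
\]
Since $\dim X>0$, we have $0\notin X$ and $d\ge1$. An element $\xi\in\g$ acts on $V$ as a linear operator and on $X$ as the complete vector field $x\mapsto\xi x$. We call $\xi$ \emph{nilpotent} if this operator is nilpotent. In that case $s\mapsto\exp(s\xi)x$ is a polynomial curve in $X$, which is unbounded when $\xi x\ne0$.

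A connected reductive group is the product of its center and its commutator subgroup, so it acts on its Lie algebra with determinant one. If $H$ is connected, it therefore acts with determinant one on $\g$, on $\h$, and hence on $\g/\h$. The translates of a nonzero top covector at the base point then define a $G$-invariant algebraic volume form.

From now on $\omega$ denotes such a form if $X$ has one. Otherwise we set $\omega=0$, so that every automorphism preserves $\omega$. In both cases $G$ acts by elements of $\Aut(X,\omega)$.

\subsection{Shears}
\begin{lemma}\label{lem:shear}
Let $\xi\in\g$ and $f\in V^*$ satisfy $f\circ\xi=0$. For each entire function $F$, the \emph{shear}
\[
 x\longmapsto\exp\bigl(F(f(x))\,\xi\bigr)x
\]
belongs to $\Aut(X,\omega)$. Its inverse is the shear defined by $-F$.
\end{lemma}
\begin{proof}
Put $h=F\circ f$. This function is constant on the orbits of $\exp(\C\xi)$, so the maps $x\mapsto\exp(sh(x)\xi)x$, $s\in\C$, form a flow. Its generator is $hW$, where $W(x)=\xi x$. The Lie derivative of the top form $\omega$ is
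$\mathcal L_{hW}\omega=h\,\mathcal L_W\omega+W(h)\,\omega=0$.
\end{proof}

\subsection{Points as polynomials}
\begin{lemma}\label{lem:poly}
There are linear forms $f_t\in V^*$ and nilpotent elements $\xi_t\in\g$, both polynomial in $t\in\C$, with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $v\ne0$, the polynomial $t\mapsto f_t(v)$ is nonzero and has degree at most $d$.
\item For each $t$, we have $f_t\circ\xi_t=0$.
\item For each $t$ and each neighborhood $U$ of $1$ in $G$, the set $\Ad(U)\xi_t$ spans $\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a copy of $\mathfrak{sl}_2$ in each simple ideal of $\g$, embed $\mathfrak{sl}_2$ diagonally, and integrate to a homomorphism $\SL_2\to G$. As an $\SL_2$-module, $V$ is a direct sum of spaces of binary forms, say of degrees $d_1,\ldots,d_k$. For $v=(v_1,\ldots,v_k)$ define
\[
 f_t(v)=\sum_{j=1}^k t^{e_j}\,v_j(t,1),\qquad e_j=\sum_{i<j}(d_i+1).
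\]
The coefficients of this polynomial are those of $v_1,\ldots,v_k$, listed one after another. This gives (i).

Let $\xi_t\in\g$ be the image of the nonzero nilpotent matrix
$\left(\begin{smallmatrix}t&-t^2\\1&-t\end{smallmatrix}\right)$.
The matrix annihilates the column vector $(t,1)$. Its one-parameter group thus fixes this vector and leaves each $v_j(t,1)$ unchanged, which gives (ii).

By the identity theorem, a linear form on $\g$ that vanishes on $\Ad(U)\xi_t$ vanishes on the span of $\Ad(G)\xi_t$. This span is an ideal. It equals $\g$, because $\xi_t$ has a nonzero component in every simple ideal. This gives (iii).
\end{proof}

No $\xi_t$ vanishes identically on $X$. Otherwise its conjugates would vanish there too, and by (iii) so would all of $\g$, contrary to $\dim X>0$.

By (i), the formula
\begin{equation}\label{eq:norm}
 \|v\|=\max_{|t|\le1}|f_t(v)|
\end{equation}
defines a norm on $V$. In the dual norm, $\|f_t\|\le1$ for $|t|\le1$. The sets
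\[
 B_R=\{x\in X:\|x\|\le R\}
\]
are compact because $X$ is closed in $V$. In particular, automorphisms of $X$ carry unbounded sets to unbounded sets.

\section{Sliding a sparse sequence along unipotent orbits}\label{sec:slide}

Call a sequence $(x_m)$ in $X$ \emph{sparse} if its terms are distinct and
\[
 \sum_m\|x_m\|^{-2/d}<\infty.
\]
We show that the terms of such a sequence can be moved independently.

\begin{proposition}\label{prop:slide}
For each sparse sequence $(x_m)$ there are unbounded sets $L_m\subset X$ such that, for any choice of points $a_m\in L_m$, some $\alpha\in\Aut(X,\omega)$ satisfies $\alpha(x_m)=a_m$ for all $m$.
\end{proposition}

We need a crude form of the classical fact that a polynomial is small only near its roots.

\begin{lemma}\label{lem:area}
For $v\ne0$ and $M>0$, the set $\{t\in\C:|t|\le1,\ |f_t(v)|\le M\}$ has area at most $16\pi d\,(M/\|v\|)^{2/d}$.
\end{lemma}
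\begin{proof}
Put $\varepsilon=(M/\|v\|)^{1/d}$. We may assume $\varepsilon\le1/2$, since otherwise the bound exceeds $\pi$. Factor
\[
 f_t(v)=c\prod_{i=1}^d(\lambda_it+\mu_i),\qquad|\lambda_i|+|\mu_i|=1,
\]
where $\lambda_i=0$ is allowed. By \eqref{eq:norm}, $\|v\|\le|c|$. At a point $t$ of the given set, some factor therefore satisfies $|\lambda_it+\mu_i|\le\varepsilon$. Then $|\mu_i|-|\lambda_i|\le1/2$, so $|\lambda_i|\ge1/4$ and $|t+\mu_i/\lambda_i|\le4\varepsilon$. The set is thus covered by $d$ discs of radius $4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
For each $m$, the equation $\xi_0gx_m=0$ defines a proper subvariety of $G$. By Baire's theorem, some $g\in G$ lies in none of them. The sequence $y_m=gx_m$ is sparse because $g$ is linear and invertible.

Lemma~\ref{lem:area} and the Borel--Cantelli lemma, applied for each $M\in\N$, show that $|f_t(y_m)|\to\infty$ for almost every $t$ in the unit disc. The expressions $\xi_ty_m$, and $f_t(y_m-y_n)$ for $m\ne n$, are nonzero polynomials in $t$, so together they have only countably many zeros. Hence we can fix $t$ such that the numbers $f_t(y_m)$ are distinct and tend to infinity, and such that $\xi_ty_m\ne0$ for all $m$.

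The curves $L_m=\exp(\C\xi_t)y_m$ are then unbounded. Let $a_m=\exp(s_m\xi_t)y_m$ be given. An entire function can take arbitrary values on a closed discrete subset of $\C$, so there is one with $F(f_t(y_m))=s_m$ for all $m$. Let $\alpha$ be the action of $g$ followed by the shear defined by $\xi_t$, $f_t$, and $F$.
\end{proof}

\section{Matching unbounded sets}\label{sec:match}

The next statement uses nothing about the sets $L_m$ except that they are unbounded.

\begin{proposition}\label{prop:match}
Let $L_m$ and $L'_m$, for $m\in\N$, be unbounded subsets of $X$. Then there are $\Phi\in\Aut(X,\omega)$ and points $a_m\in L_m$ with $\Phi(a_m)\in L'_m$ for all $m$.
\end{proposition}

We match one pair at a time. Two lemmas allow us to move a point anywhere outside a ball while hardly disturbing the inside.

\subsection{Moving a point outside a ball}
\begin{lemma}\label{lem:connected}
The set $X\setminus B_R$ is connected for each $R>0$.
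\end{lemma}
\begin{proof}
Nilpotent elements span $\g$ by Lemma~\ref{lem:poly}(iii). Their exponentials therefore generate an open subgroup, which must be all of $G$. Given distinct $p,q\in X\setminus B_R$, we thus obtain a polynomial curve
\[
 \gamma(s)=\exp(s\zeta_k)\cdots\exp(s\zeta_1)p,\qquad\gamma(0)=p,\quad\gamma(1)=q,
\]
with nilpotent $\zeta_i$. By the maximum principle, the open set $\Omega=\{s\in\C:\|\gamma(s)\|>R\}$ has no bounded component. Since $\gamma$ is a nonconstant polynomial, $\Omega$ contains the exterior of a disc and so has only one unbounded component. Hence $\gamma(\Omega)$ is a connected subset of $X\setminus B_R$ containing $p$ and $q$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $R>0$, let $S\subset B_R$ be finite, and let $p,q\in X\setminus B_R$. There is a sequence $\Psi_j\in\Aut(X,\omega)$ with $\Psi_j(p)=q$ for all $j$ and
\begin{equation}\label{eq:small}
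 \Psi_j|_S=\id,\qquad\Psi_j^{\pm1}\longrightarrow\id\ \text{ uniformly on $B_r$ for each $r<R$.}
\end{equation}
\end{lemma}
\begin{proof}
The sequences satisfying \eqref{eq:small} are closed under termwise inversion. They are also closed under termwise composition: if $r<r'<R$, then $\Psi_j^{\pm1}(B_r)\subset B_{r'}$ for large $j$. We therefore get an equivalence relation on $X$ by writing $x\sim y$ when such a sequence has $\Psi_j(x)=y$ for all $j$. By Lemma~\ref{lem:connected}, it suffices to show that each $x\in X\setminus B_R$ is equivalent to all nearby points.

We first claim that, for $\eta\in\g$, $h\in V^*$, and $y\in X$,
\begin{equation}\label{eq:step}
 h\circ\eta=0\ \text{ and }\ |h(y)|>R\|h\|
 \quad\Longrightarrow\quad y\sim\exp(s\eta)y\ \text{ for all }s\in\C.
\end{equation}
Indeed, $|h/h(y)|$ is bounded on $B_R$ by a constant less than one. The polynomials
\[
 F_j(z)=s\left(\frac z{h(y)}\right)^{j}\prod_{a\in S}\frac{z-h(a)}{h(y)-h(a)}
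\]
are thus well defined, and $F_j\circ h\to0$ uniformly on $B_R$. Also $F_j\circ h$ vanishes on $S$ and equals $s$ at $y$. The shears defined by $\eta$, $h$, and $F_j$ prove \eqref{eq:step}.

Now let $\|x\|>R$. By \eqref{eq:norm}, some $t$ satisfies $|f_t(x)|>R\|f_t\|$. This strict inequality persists when $f_t$ is replaced by $f_t\circ g^{-1}$ with $g\in G$ near $1$, and $(f_t\circ g^{-1})\circ\Ad(g)\xi_t=0$. Lemma~\ref{lem:poly}(iii) therefore provides a basis $\eta_1,\ldots,\eta_n$ of $\g$ and forms $h_i\in V^*$ with
\[
 h_i\circ\eta_i=0,\qquad|h_i(x)|>R\|h_i\|.
\]
These inequalities also hold near $x$. Applying \eqref{eq:step} $n$ times gives
\[
 x\sim\exp(s_n\eta_n)\cdots\exp(s_1\eta_1)x
\]
for all sufficiently small $s_1,\ldots,s_n$. The points on the right fill a neighborhood of $x$, because the vectors $\eta_ix$ span $T_xX$.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Proposition~\ref{prop:match}]
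Starting from $\Phi_0=\id$, we construct $\Phi_m\in\Aut(X,\omega)$, $a_m\in L_m$, and $b_m\in L'_m$ such that
\begin{equation}\label{eq:induction}
 \Phi_m(a_i)=b_i\quad(i\le m),\qquad
 \|\Phi_m^{\pm1}(x)-\Phi_{m-1}^{\pm1}(x)\|\le2^{-m}\quad(x\in B_m).
\end{equation}
At stage $m$, choose $r\ge m$ so that $B_r$ contains $\Phi_{m-1}(B_m)$ and $S=\{b_1,\ldots,b_{m-1}\}$. Since $\Phi_{m-1}(L_m)$ and $L'_m$ are unbounded, we can choose $a_m\in L_m$ and $b_m\in L'_m$ with $\Phi_{m-1}(a_m)$ and $b_m$ outside $B_{r+1}$. Lemma~\ref{lem:move}, with $R=r+1$, gives maps $\Psi_j$ that fix $S$ and send $\Phi_{m-1}(a_m)$ to $b_m$. By \eqref{eq:small} and the uniform continuity of $\Phi_{m-1}^{-1}$ on $B_{m+1}$,
\[
 \Psi_j\Phi_{m-1}\longrightarrow\Phi_{m-1},\qquad
 \Phi_{m-1}^{-1}\Psi_j^{-1}\longrightarrow\Phi_{m-1}^{-1}
\]
uniformly on $B_m$. Thus $\Phi_m=\Psi_j\Phi_{m-1}$ satisfies \eqref{eq:induction} for large $j$.

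By \eqref{eq:induction}, both $\Phi_m$ and $\Phi_m^{-1}$ converge uniformly on compact sets. The limits $\Phi$ and $\Phi'$ are holomorphic, and they take values in $X$ because $X$ is closed. Passing to the limit in $\Phi_m\Phi_m^{-1}=\Phi_m^{-1}\Phi_m=\id$ gives $\Phi'=\Phi^{-1}$. Derivatives converge as well, so $\Phi^*\omega=\omega$. Finally, $\Phi(a_i)=b_i$ for all $i$.
\end{proof}

\section{Two flows and tameness}\label{sec:tame}

We now combine sliding with matching, and then reduce the resulting automorphism to two flows.

\subsection{Equivalence of sparse sequences}
\begin{proposition}\label{prop:two}
Let $(x_m)$ and $(y_m)$ be sparse sequences.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some element of $\Aut(X,\omega)$ sends $x_m$ to $y_m$ for all $m$.
\item If the sequences have no point in common, this element can be chosen as the time-one map of an $\omega$-preserving flow.
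\item In all cases it can be chosen as a composition of two such maps.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Proposition~\ref{prop:slide} assigns unbounded sets $L_m$ to $(x_m)$ and $L'_m$ to $(y_m)$. Take $\Phi$ and $a_m$ from Proposition~\ref{prop:match}. There are $\alpha,\beta\in\Aut(X,\omega)$ with $\alpha(x_m)=a_m$ and $\beta(y_m)=\Phi(a_m)$ for all $m$. Then $\beta^{-1}\Phi\alpha$ has the required property.

(ii) Put $u_s=\exp(s\xi_0)$ and choose $o\in X$ with $\xi_0o\ne0$. The curve $\gamma(s)=u_so$ is a nonconstant polynomial, so it grows at least linearly. It is injective, since $\gamma(s)=\gamma(s')$ makes $s-s'$ a period. Consequently both of the sequences
\[
 \gamma(2),\gamma(3),\ldots,\gamma(2^m),\gamma(2^m+1),\ldots
 \qquad\text{and}\qquad x_1,y_1,\ldots,x_m,y_m,\ldots
\]
are sparse. By (i), some $\Theta\in\Aut(X,\omega)$ carries the first to the second. The flow $\Theta u_s\Theta^{-1}$ preserves $\omega$, and
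\[
 \Theta u_1\Theta^{-1}(x_m)=\Theta\bigl(u_1\gamma(2^m)\bigr)=\Theta\bigl(\gamma(2^m+1)\bigr)=y_m.
\]

(iii) Choose distinct points $z_m\in X$ with $\|z_m\|>2^m$, avoiding the countably many terms of the two sequences. Apply (ii) to pass from $(x_m)$ to $(z_m)$, and again to pass from $(z_m)$ to $(y_m)$.
\end{proof}

\subsection{Intermediate subgroups and the RR axioms}
The two theorems now follow by formal arguments of the kind used in \cite[Section~5]{WinkelmannRR} and \cite[Section~7]{Dvorsky}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho(x)=\|x\|$, and let $(p_m)$ be any sparse sequence. It tends to infinity, so $D_0$ is closed and discrete. A sequence as in (a) is sparse, because $\|x_m\|^{-2/d}<(m-1)^{-2}$ for $m\ge2$. The sequence $(p_{\sigma(m)})$ in (b) is sparse as well. Proposition~\ref{prop:two}(iii) proves (a) and (b), with flows that preserve $\omega$. The volume form for connected $H$ was constructed in Section~\ref{subsec:setup}.

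Since $\Autvfl(X)\subseteq\Autfl(X)$, it remains to prove (c) for every $\Gamma$ containing $\Autvfl(X)$. Let $(x_m)$ enumerate a weakly $\Gamma$-tame set. Some $\Psi\in\Gamma$ satisfies $\rho(\Psi(x_m))\ge R_m+1$ for all $m$, so by (a) a member of $\Gamma$ carries $(x_m)$ to $(p_m)$. Thus each weakly $\Gamma$-tame set is an image of $D_0$ under $\Gamma$. Each such image is strongly $\Gamma$-tame by (b). A strongly $\Gamma$-tame set $D$ is weakly $\Gamma$-tame: any proper exhaustion is unbounded on $D$, so a self-injection of $D$ can be chosen to meet any prescribed lower bounds. The three families therefore agree.

Finally, write an injection between two sets of this family as $x_m\mapsto y_{\sigma(m)}$, where $(x_m)$ and $(y_m)$ enumerate them. It factors as
\[
 x_m\longmapsto p_m\longmapsto p_{\sigma(m)}\longmapsto y_{\sigma(m)},
\]
and each of these three maps extends to a member of $\Gamma$.
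\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
Let $\cT$ be the family of images of $D_0$ under $\Aut(X)$, so that (RR3) holds. Theorem~\ref{thm:main}(c) gives (RR1) and identifies $\cT$ with the weakly tame sets and with the strongly tame sets.

For (RR2) take $r_n=n^d$. An infinite set satisfying the counting condition meets each $B_R$ in a finite set, so it can be listed as $x_1,x_2,\ldots$ with nondecreasing norms. At most $m-1$ of these points have norm at most $(m-1)^d$. Hence $\rho(x_m)>R_m$ for all $m$, and Theorem~\ref{thm:main}(a) puts the set in $\cT$.

For (RR4), use Lemma~\ref{lem:poly}(i) to choose $t$ such that $f_t$ separates some two points of $X$. Then $f_t$ is a nonconstant first integral of the nonzero complete field $x\mapsto\xi_tx$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Write the injection as $x_m\mapsto y_m$. By weak tameness, there are automorphisms $\alpha,\beta$ such that $(\alpha(x_m))$ and $(\beta(y_m))$ are sparse. Choose distinct points $z_m$, different from all $x_n$ and $y_n$, so far out that $\|\alpha(z_m)\|$ and $\|\beta(z_m)\|$ exceed $2^m$. Proposition~\ref{prop:two}(ii) gives flow maps with $\Phi_1\alpha(x_m)=\alpha(z_m)$ and $\Phi_2\beta(z_m)=\beta(y_m)$. The flow maps $\alpha^{-1}\Phi_1\alpha$ and $\beta^{-1}\Phi_2\beta$ send $x_m$ to $z_m$ and $z_m$ to $y_m$, respectively.
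\end{proof}

\end{document}
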